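\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}
\usepackage{booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Tc}{T_{\mathrm{c}}}
\newcommand{\Tn}{T_{\mathrm{c}}^{(n)}}
\newcommand{\rh}{r_{\mathrm{h}}}
\newcommand{\re}{r_{\mathrm{e}}}
\newcommand{\rc}{r_{\mathrm{c}}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\newcommand{\Eh}{E_{\mathrm{h}}}
\newcommand{\Ee}{E_{\mathrm{e}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bfseries An Exact Suppression Law for Excited\\
Born--Infeld Holographic Superconductors on a\\
Reissner--Nordstr\"om--AdS Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study analytically the onset of condensation of a probe Born--Infeld (BI) holographic
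superconductor on the spherical Reissner--Nordstr\"om--AdS black hole, for every node number $n$.
A recent numerical study fitted $\Tc(b)/\Tc(0)=1-\alpha_nb^2$ for $n=0,1,2$ and conjectured that
additional nodes make a state more sensitive to the BI parameter $b$. We prove that each state has
at most one threshold horizon radius and that this radius strictly decreases with $b$. This holds
for all $b$ at pressures $P\ge\Pc/3$, and in an explicit range of $b$ at every pressure. It leads to
an exact formula for $d\Tc/db^2$ that includes the motion of the horizon. The coefficient $\alpha_n$
has the sign of the heat capacity of the black hole. It vanishes when the threshold lies at the van
der Waals critical point, where the shift is of order $b^6$, and it can be negative for $P<\Pc$.
The conjectured hierarchy therefore fails in general. It does hold at large $n$ whenever infinitely
many states condense: we prove $\Tn\sim\mathcal T(b)e^{-\pi n/\nu(b)}$ and
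$\alpha_n=An+B+o(1)$, and determine $\nu(b)$ and $A$ exactly. For $P\ge45\Pc$ all states survive
at every $b$, while for $P<45\Pc$ they all disappear at finite $b$. Explicit bounds also exclude
several previously reported values of $\Tc$ and its reported growth with pressure.

\medskip
\noindent\textbf{Keywords:} Holographic superconductors; Excited states; Born--Infeld
electrodynamics; Charged AdS black holes; Sturm--Liouville theory.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In gauge/gravity duality \cite{Maldacena}, a superconducting transition is described by a charged
scalar field that becomes unstable outside an AdS black hole \cite{Gubser,HHH}. The instability
begins where the linearized scalar equation acquires a static, regular, source-free solution.
Such solutions are labelled by their number $n$ of radial nodes. The cases $n=0,1,2$ are called the
ground state (GS) and the first and second excited states (ES1, ES2), and each state has its own
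critical temperature $\Tn$.

On the spherical Reissner--Nordstr\"om--AdS (RN--AdS) black hole the background has a phase
structure of its own. With the pressure defined by $P=3/(8\pi L^2)$, it has a transition between
small and large black holes, which ends at a critical pressure $\Pc$ \cite{Chamblin,KM}. Here $P$
serves only to label the geometry.

Quyet \cite{Quyet} recently placed a probe scalar with Born--Infeld (BI) electrodynamics \cite{BI}
on this background. Shooting results for three states and five values of the BI parameter $b$ at
$P=\Pc$ were fitted by $\Tn(b)/\Tn(0)=1-\alpha_nb^2$, with $0<\alpha_0<\alpha_1<\alpha_2$. The
ordering was conjecturally attributed to the radial extent of the nodal modes, under the name
\emph{nodal sensitivity}. An overlap estimate at fixed background did not reproduce it, and the
contribution of the moving horizon was left as an open problem.

In this paper we evaluate that contribution, prove that it has a definite sign, and derive the
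dependence of $\Tn$ on $b$ for all $n$ without expanding in $b$. No numerical integration is used.
The decimals in our results are evaluations of elementary expressions.

\subsection{Relation to previous work and what is new here}

Table~\ref{tab:literature} lists the closest studies. The BI suppression of the planar ground state
was found numerically in \cite{JingChen} and estimated with trial functions in \cite{GR}. Planar
Maxwell excited states were treated numerically in \cite{Wang} and variationally in \cite{Qiao}.
Phat and Nguyen studied the Maxwell probe on charged black holes with curved horizons
\cite{PN21}. They also found that its high thresholds are equally spaced in the chemical potential,
with a spacing that closes logarithmically as $T\to0$ \cite{PN22}.

Our large-$n$ analysis rests on a known mechanism: a violation of the AdS$_2$
Breitenlohner--Freedman (BF) bound produces a geometric, Efimov-like tower of states
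\cite{Iqbal,Jensen}. For spherical RN--AdS the near-horizon criterion is discussed in \cite{DM}.
Zheng \cite{Zheng} proved the existence of stationary and growing modes for a scalar coupled to the
black hole's own Maxwell field, and used a Hardy inequality to exclude them in part of the parameter
space. Our condition $P>45\Pc$ is the neutral-scalar instability condition of that paper.

\begin{table}[htbp]
\centering
\caption{The present results and the closest earlier work.}
\label{tab:literature}
\resizebox{\textwidth}{!}{%
\begin{tabular}{lllll}
\toprule
Reference & Background & Gauge field & States & Type of result\\
\midrule
\cite{JingChen,GR} & planar, neutral & BI & GS & numerics, trial functions\\
\cite{Wang,Qiao} & planar, neutral & Maxwell & low $n$ & numerics, trial functions\\
\cite{PN21,PN22} & RN--AdS & Maxwell & low and large $n$ & numerics, asymptotics\\
\cite{Zheng} & RN--AdS & Maxwell & --- & proof of instability\\
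\cite{Quyet} & RN--AdS & BI & $n\le2$ & fit to five values of $b$\\
This work & RN--AdS & BI & all $n$ & exact law at finite $b$, with proofs\\
\bottomrule
\end{tabular}}
\end{table}

To our knowledge three results are new. \emph{First}, we prove uniqueness of the threshold radius for
all $n$ (Theorem~\ref{thm:unique}), which Ref.~\cite{Quyet} checked numerically for $n\le2$. We also
show that it can fail at low pressure and strong nonlinearity. \emph{Second}, we obtain an exact
suppression law whose sign is that of the heat capacity (Theorem~\ref{thm:law}). This disproves
nodal sensitivity as a general rule. \emph{Third}, we find the BI dependence of the high states with
error bounds, including the linear growth of $\alpha_n$, and the exact range of pressures in which
nonlinearity can remove all condensates (Theorems~\ref{thm:tower} and~\ref{thm:end}).

Sections~\ref{sec:background} and~\ref{sec:probe} set up the problem, and Section~\ref{sec:results}
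contains the theorems. Section~\ref{sec:discussion} compares them with the conjecture and the data
of Ref.~\cite{Quyet}, and Section~\ref{sec:conclusion} concludes. Two technical proofs are given in
the appendices.

\section{Background: the spherical RN--AdS geometry}
\label{sec:background}

\subsection{Metric and notation}

The fixed background is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2^2,\qquad
f=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{r^2}{L^2}.
\end{equation}
We hold $Q,L>0$ fixed and label the black hole by its horizon radius $\rh$, so that
$2M=\rh+Q^2/\rh+\rh^3/L^2$. Define
\begin{equation}
y=r-\rh,\qquad z=\frac{\rh}{r},\qquad k=\frac{L^2}{\rh^2},\qquad \kappa=\frac{Q^2L^2}{\rh^4}.
\end{equation}
Then $\Delta\equiv r^2f=ryh$, where
\begin{equation}
h=1-\frac{Q^2}{r\rh}+\frac{r^2+r\rh+\rh^2}{L^2}=\frac{r^2}{L^2}\,\gamma,\qquad
\gamma=1+z+(1+k)z^2-\kappa z^3 .
\label{eq:h}
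\end{equation}

\subsection{Temperature, heat capacity, and the extremal limit}

The temperature and the heat capacity, with entropy $\pi\rh^2$, are
\begin{equation}
T(\rh)=\frac{1}{4\pi\rh}\left(1-\frac{Q^2}{\rh^2}+\frac{3\rh^2}{L^2}\right),\qquad
C_P=\frac{2\pi\rh\,T(\rh)}{T'(\rh)} .
\label{eq:T}
\end{equation}
The critical pressure is $\Pc=1/(96\pi Q^2)$, and hence $k^2=36(\Pc/P)\kappa$. For $P\ge\Pc$ the
function $T(\rh)$ is strictly increasing. For $P<\Pc$ it decreases exactly between the spinodal radii
\begin{equation}
r_\pm^2=\frac{L^2}{6}\left(1\pm\sqrt{1-P/\Pc}\right),
\end{equation}
which merge at $\rc=\sqrt6\,Q$ when $P=\Pc$. The temperature vanishes at the extremal radius $\re$,
given by
\begin{equation}
1+\frac{6\re^2}{L^2}=a,\qquad a\equiv\sqrt{1+\frac{P}{3\Pc}}\,.
\label{eq:a}
\end{equation}
We always take $\rh>\re$. Then $\tau\equiv3+k-\kappa$ is positive, and on $0\le z\le1$ so is
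\begin{equation}
\gamma=(1-z)(1+2z+\kappa z^2)+\tau z^2 .
\label{eq:gammapos}
\end{equation}

\section{Probe sector and variational method}
\label{sec:probe}

\subsection{Equations at the onset of condensation}

The model is that of Ref.~\cite{Quyet}. A scalar of charge $q>0$ and mass $m^2L^2=-2$ couples to a
probe gauge field with Lagrangian $b^{-2}\bigl(1-\sqrt{1+b^2F_{\mu\nu}F^{\mu\nu}/2}\bigr)$. At
vanishing condensate the electrostatic potential $\phi$ obeys
\begin{equation}
E\equiv\phi'=\frac{\rho}{\sqrt{r^4+b^2\rho^2}},\qquad \phi(\rh)=0,\qquad \phi(\infty)=\mu .
\label{eq:E}
\end{equation}
The chemical potential $\mu>0$ is held fixed. It determines $\rho$ uniquely and smoothly, because
$\int_{\rh}^\infty E\,dr$ increases from $0$ to $\infty$ with $\rho$. The scalar equation is
\begin{equation}
(\Delta\psi')'+\left(\frac{2r^2}{L^2}+q^2W\right)\psi=0,\qquad W=\frac{r^4\phi^2}{\Delta},
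\label{eq:psi}
\end{equation}
with $\psi$ regular at $\rh$ and $\psi=O(r^{-2})$ at infinity. A radius $\rh=r_n$ at which this problem
has a solution with $n$ nodes is a \emph{threshold} of state $n$, and $\Tn=T(r_n)$. We say that the
state \emph{exists} if it has a threshold.

\subsection{The eigenvalue problem}
\label{sec:eigen}

Equation~\eqref{eq:psi} is the Euler--Lagrange equation of
\begin{align}
\mathcal E[\psi]&=\int_{\rh}^\infty\Bigl[\Delta\psi'^2-\frac{2r^2}{L^2}\psi^2-q^2W\psi^2\Bigr]dr
\label{eq:form}\\
&=\frac{\rh^3}{L^2}\int_0^1\Bigl[g\chi_z^2+U\chi^2-\frac{q^2L^4\phi^2}{\rh^2\,g}\chi^2\Bigr]dz,
\label{eq:formz}
\end{align}
where $\psi=z\chi$, $\chi(0)=0$, $g=(1-z)\gamma$ and $U=(1+k+\kappa)z-2\kappa z^2$. The coefficients in
\eqref{eq:formz} are smooth on $[0,1]$, and $g$ has only a simple zero at $z=1$. We use the following
standard facts about such problems \cite{Zettl,Kato}. The operator on $L^2(0,1)$ defined by the last
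integral has simple eigenvalues $e_0<e_1<\cdots\to\infty$. The $n$th eigenfunction has $n$ interior
zeros. Each $e_n$ depends smoothly on $(\rh,b^2,\mu)$, with derivatives given by the
Hellmann--Feynman formula.

The thresholds of state $n$ are thus the zeros of $e_n(\rh)$. As $\rh\to\infty$ the integral tends to
$\int_0^1[(1-z^3)\chi_z^2+z\chi^2]dz$, so all $e_n$ are positive for large $\rh$. State $n$ therefore
exists if and only if $e_n\le0$ for some $\rh$.

At a threshold with mode $\psi$, put
\begin{equation}
\mathcal N=\frac{\rh^3}{L^2}\|\chi\|^2\,\partial_{\rh}e_n,\qquad
\mathcal B=\frac{\rh^3}{L^2}\|\chi\|^2\,\partial_{b^2}e_n
=-2q^2\int_{\rh}^\infty W\psi^2\,\partial_{b^2}\ln\phi\;dr .
\label{eq:NB}
\end{equation}
Here $\mathcal B$ is the overlap integral at fixed background, and $\mathcal N$ is the
moving-horizon term.

\subsection{Moving the horizon}

To compute $\mathcal N$ we change $\rh$ and carry $\psi$ along the flow of
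\begin{equation}
D=\partial_{\rh}+v\,\partial_r ,
\end{equation}
where $v$ is any smooth function of $z\in[0,1]$ with $v(1)=1$. Since $Dz=z(1-zv)/\rh$ vanishes at both
ends, the flow preserves the boundary conditions. The mode is a critical point of $\mathcal E$ with
$\mathcal E=0$, so the rate of change of $\mathcal E$ equals $\mathcal N$ for every choice of $v$.
Along the flow $dr$ and $\psi'$ change at the relative rates $v'$ and $-v'$, where $v'=\partial_rv$. Hence
\[
\mathcal N=\int_{\rh}^\infty\Bigl[(D\Delta-v'\Delta)\psi'^2-\frac{2}{L^2}(r^2v)'\psi^2
-q^2(DW+v'W)\psi^2\Bigr]dr .
\]
Inserting $\Delta=ryh$ and $W=r^3y(\phi/y)^2/h$ gives
\begin{equation}
\mathcal N=\frac1{L^2}\int_{\rh}^\infty\bigl[r^2y\,\mathcal A\,\psi'^2-2(r^2v)'\psi^2\bigr]dr
+q^2\int_{\rh}^\infty\frac{\mathcal C}{r\gamma}\,W\psi^2\,dr,
\label{eq:N}
\end{equation}
with
\begin{align}
\eta&\equiv\frac{L^2}{r}Dh=1+2z+\kappa z^2+v\,(2+z+\kappa z^3),\\
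\mathcal A&=\eta+\gamma\Bigl[v-\frac{1-v}{1-z}-rv'\Bigr],\\
\mathcal C&=\eta-\gamma\Bigl[3v-\frac{1-v}{1-z}+rv'+2rD\ln\frac{\phi}{y}\Bigr].
\label{eq:C}
\end{align}
We shall choose $v$ so that \eqref{eq:N} is positive for every function $\psi$. The positions of the
nodes will then play no role. This requires three inequalities for the BI potential.

\begin{lemma}\label{lem:BI}
For all $b\ge0$ and $r>\rh$:
\begin{enumerate}
\item[(a)] $\partial_{b^2}\phi<0$;
\item[(b)] $D\ln(\phi/y)\le0$ wherever $v\ge1/2$;
\item[(c)] $rD\ln[\phi/(1-z)]\le b^2\mu^2/\rh^2$ wherever $v\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From \eqref{eq:E},
$\partial_{b^2}\ln E=(r^4\partial_{b^2}\ln\rho-\rho^2/2)/(r^4+b^2\rho^2)$. Since
$\int_{\rh}^\infty\partial_{b^2}E\,dr=0$, this changes sign exactly once, from negative to positive.
Integrating from $\rh$ to $r$ proves (a).

(b) Let $\Sigma=(r^4+b^2\rho^2)^{3/2}$. Then $\Sigma E'=-2\rho r^3$, $\Sigma'=6\rho r^3/E$ and
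$\partial_\rho E=-rE'/(2\rho)$. Put $u=-\partial_{\rh}\phi$ and
$\omega=\frac12\partial_{\rh}\ln\rho$. Differentiating $\phi=\mu-\int_r^\infty E\,dr$ gives
\[
u=\omega\,(\mu-\phi+rE),\qquad u'=\omega rE' .
\]
The condition $\phi(\rh)=0$ implies $u(\rh)=\Eh\equiv E(\rh)$, so $\omega=\Eh/(\mu+\rh\Eh)>0$.
Because $r^2E$ is nondecreasing, $\mu-\phi\ge rE$, and therefore
\begin{equation}
u\ge2\omega rE,\qquad \omega\rh\le\tfrac12 .
\label{eq:u}
\end{equation}
Also $u\ge E$. Indeed $u-E$ vanishes at $\rh$ and at infinity, and its derivative $(\omega r-1)E'$ is
first positive and then negative.

Now let $G=y(2u-E)-\phi$, so that $G'=2(u-E)+y(2\omega r-1)E'$. Both $G$ and $G'$ vanish at $\rh$.
Direct differentiation gives
\[
\frac{(\Sigma G')'}{2\rho r^2}=6r\Bigl(\frac uE-2\omega r\Bigr)+\rh(8\omega r-3)
\ge3\rh\Bigl(\frac uE-1\Bigr)+2\omega r\rh>0 ,
\]
where \eqref{eq:u} allowed us to replace $6r$ by $3\rh$. Hence $G\ge0$. Concavity of $\phi$ gives
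$\phi\ge yE$, and (b) follows from
\[
y^2D(\phi/y)=-\tfrac12G-\bigl(v-\tfrac12\bigr)(\phi-yE).
\]

(c) The ratio $\phi/(1-z)$ is the mean of $r^2E/\rh$ over $[z,1]$, so it is nondecreasing in $r$.
Replacing $v$ by the larger value $r/\rh$, which keeps $z$ fixed, gives
\[
D\ln\frac{\phi}{1-z}\le\frac{Y}{\rh\phi},\qquad Y=rE-\rh u .
\]
As a function of $\phi\in[0,\mu]$, $Y$ vanishes at both ends and has slope
$1-2(1-\omega\rh)(1-b^2E^2)$. This slope varies by at most
$2(1-\omega\rh)b^2\Eh^2=2\omega\mu b^2\Eh\le\mu b^2\Eh/\rh$. The difference of the mean slopes on
$[0,\phi]$ and $[\phi,\mu]$ is $\mu Y/[\phi(\mu-\phi)]$. Therefore
\[
\frac Y\phi\le\frac{b^2\Eh(\mu-\phi)}{\rh}\le\frac{b^2\Eh\rho}{r\rh}.
\]
Finally $\mu\ge\rho\int_{\rh}^\infty r^3(r^4+b^2\rho^2)^{-5/4}dr=\sqrt{\rho\Eh}$, which proves (c).
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Uniqueness of the critical temperatures}

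\begin{theorem}\label{thm:unique}
Suppose that
\begin{equation}
P\ge\Pc/3\qquad\text{or}\qquad b\mu\le Q/\sqrt2 .
\label{eq:hyp}
\end{equation}
Then $\mathcal N>0$ at every threshold of every state. Each existing state has exactly one threshold
$r_n$, which is smooth in the parameters, and $e_n<0$ exactly for $\rh<r_n$. The thresholds satisfy
$r_0>r_1>r_2>\cdots$.
\end{theorem}

The first alternative covers, for every $b$, all three pressures $P/\Pc=4/9,\,1,\,36$ used in
Ref.~\cite{Quyet}.

\begin{proof}
For a constant $c\ge0$, integration by parts gives
\begin{equation}
\int_{\rh}^\infty\bigl[y(r+c)^2\psi'^2-(r+c)\psi^2\bigr]dr
=\int_{\rh}^\infty y\,\bigl[\bigl((r+c)\psi\bigr)'\bigr]^2dr\ge0 .
\label{eq:hardy}
\end{equation}
By \eqref{eq:N}, $\mathcal N>0$ follows if we find $v$ and $c$ such that, for $0<z<1$,
\begin{equation}
(r^2v)'\le r+c,\qquad r^2\mathcal A\ge2(r+c)^2,\qquad \mathcal C>0 .
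\label{eq:three}
\end{equation}

\emph{The case $P\ge\Pc/3$.} Here $k^2\le108\kappa$. Take $v=(1+z^3)/2$ and $c=0$. Then
$(r^2v)'=r(1-z^3/2)\le r$, and
\begin{equation}
\eta=2+\tfrac52z+z^3+\tfrac12z^4+\kappa z^2\bigl(1+\tfrac12z+\tfrac12z^4\bigr).
\label{eq:eta3}
\end{equation}
We have $\mathcal A=\eta-\frac12z(1+z-4z^2)\gamma$, that is,
\begin{align*}
\mathcal A-2={}&2z-z^2+2z^3+2z^4+2z^5-\tfrac12kz^3(1+z-4z^2)\\
&+\kappa z^2\bigl[1+\tfrac12(z+z^2+z^3-3z^4)\bigr].
\end{align*}
Since $z(1+z-4z^2)\le1/3$ on $[0,1]$, this is at least $z^2(1+\kappa-k/6)$. The latter is nonnegative
because $k\le12\sqrt\kappa$.

Next put $\sigma=(1-z)(2+z)/2$ and $w=z\sigma$. The square bracket in \eqref{eq:C} equals
$\sigma+2rD\ln(\phi/y)$. By Lemma~\ref{lem:BI}(b),
\[
\mathcal C\ge\eta-\sigma\gamma
=1+2z+2z^3+z^4-kzw+\kappa z^2\bigl(1+\tfrac12z+\tfrac12z^4+w\bigr).
\]
Using $k\le\sqrt{108\kappa}$ and regarding the result as a quadratic in $z\sqrt\kappa$, we see that it is
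positive if $(1+2z)(1+z/2+w)>27w^2$. On $[0,1]$ one has $0\le w\le1/3$ and
$2w-z=z-z^2-z^3\le5/27<1/5$. Hence
\[
(1+2z)\bigl(1+\tfrac z2+w\bigr)-27w^2\ge\bigl(\tfrac35+4w\bigr)\bigl(\tfrac9{10}+2w\bigr)-27w^2
=\tfrac{27}{50}+\tfrac{24}5w-19w^2 .
\]
The last expression is concave and is positive at $w=0$ and $w=1/3$. This proves \eqref{eq:three}.

\emph{The case $b\mu\le Q/\sqrt2$.} Take $v=(1+z)/2$ and $c=\rh/2$. Then $(r^2v)'=r+c$, and
\[
\eta=2+\tfrac72z+\tfrac12z^2+\kappa z^2\bigl(1+\tfrac12z+\tfrac12z^2\bigr),\qquad
\mathcal A=\eta+z\gamma\ge2\bigl(1+\tfrac z2\bigr)^2 .
\]
The square bracket in \eqref{eq:C} is now $1+z+2rD\ln(\phi/y)=2rD\ln[\phi/(1-z)]$. It is at most $2$ by
Lemma~\ref{lem:BI}(b), and at most $Q^2/\rh^2=\kappa/k$ by Lemma~\ref{lem:BI}(c). Since
$0<\gamma\le(1+z+z^2)+kz^2$,
\[
\mathcal C\ge\eta-2(1+z+z^2)-\kappa z^2\ge\tfrac32z(1-z)>0 .
\]

In both cases $e_n(\rh)$ has positive slope at each of its zeros, so it has at most one zero.
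Smoothness follows from the implicit function theorem, and the ordering from $e_n<e_{n+1}$.
\end{proof}

\paragraph{Some restriction is necessary.}
Uniqueness fails if $b\mu>\sqrt{10}\,Q$, the pressure is low enough, and $q$ is then taken large. By
Weyl's law, the number of negative $e_n$ is $(q/\pi)\mathcal J(\rh)[1+o(1)]$ as $q\to\infty$, where
$\mathcal J=\int_{\rh}^\infty(\phi/f)\,dr$. Let $f_0=1+r^2/L^2$. At fixed $\rh$ and large $r$, uniformly
for large $L$,
\[
\frac\phi f=\frac{\mu}{f_0}-\frac{\rho}{rf_0}+\frac{2M\mu}{rf_0^2}+O(r^{-2}).
\]
Consequently
\[
\mathcal J=\frac{\pi\mu L}{2}+\Bigl(\mu\rh+\frac{\mu Q^2}{\rh}-\rho\Bigr)\ln L+O(1)\qquad(L\to\infty).
\]
The coefficient of $\ln L$ equals $\mu(Q^2-b^2\mu^2/10)/\rh+O(\rh^{-3})$, so it approaches zero from
below. We can thus fix radii $R_1<R_2$ with $\mathcal J(R_1)<\mathcal J(R_2)$ for large $L$. For large $q$,
some $e_n$ is then positive at $R_1$, negative at $R_2$, and positive again at large $\rh$. That state has
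at least two thresholds.

\subsection{Exact effect of Born--Infeld nonlinearity}

Define $\alpha_n=-d\ln\Tn/db^2$ at $b=0$.

\begin{theorem}\label{thm:law}
Under the hypothesis \eqref{eq:hyp}, every existing state satisfies
\begin{equation}
\frac{dr_n}{db^2}=-\frac{\mathcal B}{\mathcal N}<0,\qquad
\frac{d\ln\Tn}{db^2}=-\frac{2\pi r_n}{C_P(r_n)}\,\frac{\mathcal B}{\mathcal N},
\label{eq:law}
\end{equation}
with $\mathcal B$ and $\mathcal N$ given by \eqref{eq:NB} and \eqref{eq:N}. Moreover:
\begin{enumerate}
\item[(i)] For $P\ge\Pc$, $\Tn$ is strictly decreasing in $b$ and in $n$. Uniformly in $n$ and $q$,
\begin{equation}
0\le\alpha_n\le\frac{3\pi\mu^2}{5\,C_P(r_n)} .
\label{eq:bound}
\end{equation}
\item[(ii)] For $P<\Pc$, $\Tn$ increases with $b$ while $r_-<r_n<r_+$, and decreases while $r_n$ is
outside $[r_-,r_+]$.
\item[(iii)] If $P=\Pc$ and $r_n=\rc$ at $b=0$, then, with $\mathcal B/\mathcal N$ evaluated at $b=0$,
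\begin{equation}
\frac{\Tn(b)}{\Tn(0)}=1-\frac12\Bigl(\frac{\mathcal B}{\rc\,\mathcal N}\Bigr)^3b^6+O(b^8).
\label{eq:sixth}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Differentiate $e_n(r_n,b^2)=0$. We have $\mathcal B>0$ by Lemma~\ref{lem:BI}(a) and $\mathcal N>0$ by
Theorem~\ref{thm:unique}. Together with \eqref{eq:T}, this proves \eqref{eq:law}, part (ii), and the
monotonicity in (i). At $P=\Pc$, with $x=\rh/\rc$,
\[
\frac{T(\rh)}{T(\rc)}=\frac18\Bigl(\frac6x-\frac1{x^3}+3x\Bigr)=1+\tfrac12(x-1)^3+O\bigl((x-1)^4\bigr),
\]
which gives (iii).

It remains to prove the upper bound in \eqref{eq:bound}. Expanding \eqref{eq:E}, as in
Ref.~\cite{Quyet}, gives $\phi=\mu(1-z)-b^2\mu^3z(1-z^4)/(10\rh^2)+O(b^4)$. At $b=0$, therefore,
\begin{equation}
\mathcal B=\frac{q^2\mu^2}{5\rh^2}\int_{\rh}^\infty z(1+z+z^2+z^3)\,W\psi^2dr .
\label{eq:B0}
\end{equation}
Take $v=(1+z^3)/2$. The first integral in \eqref{eq:N} is nonnegative. Since $\phi/y=\mu/r$ at $b=0$, we
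have $\mathcal C/\gamma=\eta/\gamma+\frac12z+\frac12z^2+z^3$. From \eqref{eq:eta3}, the inequality
$\frac65+z^3\ge2z$, and $k\le6\sqrt\kappa$,
\[
\eta-\tfrac45\gamma\ge\tfrac{29}{10}z+\tfrac{23}{10}\kappa z^3-\tfrac{24}5\sqrt\kappa\,z^2\ge0 .
\]
It follows that
\[
\frac{\mathcal C}{\gamma}-\frac23(1+z+z^2+z^3)\ge\frac2{15}-\frac{z(1-z)(1+2z)}6\ge\frac2{15}-\frac18>0 .
\]
Comparing \eqref{eq:N} with \eqref{eq:B0} gives $\mathcal B/\mathcal N\le3\mu^2/(10\rh)$, which is
\eqref{eq:bound}.
\end{proof}

\subsection{Highly excited states}

Let $\Ee(b)$ be the probe electric field at the extremal horizon. Integrating \eqref{eq:E} gives
$\mu=(\rho/\re)\,{}_2F_1(\frac12,\frac14;\frac54;-b^2\rho^2/\re^4)$, and Pfaff's transformation turns
this into
\begin{equation}
\mu=\re\Ee\;{}_2F_1\bigl(\tfrac12,1;\tfrac54;b^2\Ee^2\bigr).
\label{eq:Ee}
\end{equation}
The series has positive coefficients and diverges at argument $1$. Thus $\Ee<1/b$, and $\Ee$ decreases
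strictly from $\mu/\re$ to $0$ as $b$ grows. Define
\begin{equation}
\nu^2(b)=\frac{q^2\re^4\,\Ee(b)^2}{a^2}+\frac{a-4}{12a},
\label{eq:nu}
\end{equation}
with $a$ as in \eqref{eq:a}. The AdS$_2$ BF bound is violated when $\nu^2>0$, and we then take $\nu>0$.

\begin{theorem}\label{thm:tower}
At any pressure, infinitely many states exist if and only if $\nu^2(b)>0$. In that case every state
exists, the threshold is unique for large $n$, and
\begin{equation}
\Tn(b)=\mathcal T(b)\,e^{-\pi n/\nu(b)}\Bigl[1+O\bigl(ne^{-\pi n/(2\nu)}\bigr)\Bigr],
\label{eq:tower}
\end{equation}
where $\mathcal T>0$ is continuously differentiable in $b^2$. If $\nu^2(0)>0$, then with
$\nu_0=\nu(0)$ and a constant $B$,
\begin{equation}
\alpha_n=An+B+O\bigl(n^2e^{-\pi n/(2\nu_0)}\bigr),\qquad A=\frac{2\pi q^2\mu^4}{5a^2\nu_0^3}.
\label{eq:linear}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:tower}. For the high states the quadratic fit is thus replaced by
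\begin{equation}
\ln\frac{\Tn(b)}{\Tn(0)}=-\pi n\left[\frac1{\nu(b)}-\frac1{\nu_0}\right]+O(1),\qquad n\to\infty,
\end{equation}
which holds at every fixed $b$ with $\nu^2(b)>0$.

\subsection{The end of condensation}

For $P<45\Pc$, that is $a<4$, the condition $\nu^2>0$ reads $\Ee>E_*$. If $\mu>\re E_*$, it holds exactly
for $b<b_*$, where
\begin{equation}
E_*=\frac{1}{q\re^2}\sqrt{\frac{a(4-a)}{12}},\qquad
{}_2F_1\bigl(\tfrac12,1;\tfrac54;b_*^2E_*^2\bigr)=\frac{\mu}{\re E_*}.
\label{eq:bstar}
\end{equation}
This near-horizon criterion leaves open the fate of the finitely many states that may survive beyond $b_*$.

\begin{theorem}\label{thm:end}
\begin{enumerate}
\item[(i)] For $P\ge45\Pc$, every state exists for every $b$.
\item[(ii)] For $P<45\Pc$, no state exists once $b\ge qL^2/\sqrt{c_0}$, where
$c_0=\min\{\frac14,\frac{4(4-a)}{a-1}\}$.
\item[(iii)] For $\Pc/3\le P<45\Pc$, a state that exists at $b=0$ exists exactly on a bounded interval
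$0\le b<b_n$, and $\Tn\to0$ as $b\to b_n$. If $\mu>\re E_*$, then $b_n\ge b_*$ for all $n$, with equality
for all but finitely many $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:tower}, since $a\ge4$ implies $\nu^2>0$.

For (ii), put $s=y/\rh$. Then $\Delta=\rh^4s\,\delta/L^2$ with $\delta=\tau+(6+k)s+4s^2+s^3$. Let
$\Omega=4+4s+\frac32s^2$. Expanding $\int_0^\infty s\delta\,(\psi_s+\Omega\psi/\delta)^2ds\ge0$ and
integrating the cross term by parts gives
\begin{equation}
\mathcal E[\psi]\ge\frac{\rh^3}{L^2}\int_0^\infty\frac s\delta
\Bigl[H-(1+s)^4\Bigl(\frac{qL^2\phi}{y}\Bigr)^2\Bigr]\psi^2ds,
\label{eq:lower}
\end{equation}
where $H=[(s\Omega)_s-2(1+s)^2]\,\delta/s-\Omega^2$. Explicitly,
\begin{equation}
H=\frac{2\tau}s+(4\tau+2k-4)+\bigl(\tfrac52\tau+4k\bigr)s+\bigl(5+\tfrac52k\bigr)s^2+2s^3+\tfrac14s^4 .
\label{eq:H}
\end{equation}
As $\rh$ varies, $k$ ranges over $(0,k_{\rm e})$ with $k_{\rm e}=6/(a-1)>2$. The function
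$\tau=3+k-Q^2k^2/L^2$ is concave in $k$, with endpoint values $3$ and $0$. Therefore
\[
4\tau+2k-4\ge\min\{8,\,2k_{\rm e}-4\}\ge c_0,\qquad \tfrac52\tau+4k\ge\tfrac{15}2 .
\]
Comparing coefficients gives $H>c_0(1+s)^4$. Since $\phi/y<1/b$, the form $\mathcal E$ is positive for
every $\rh$ under the stated condition on $b$.

For (iii), Theorem~\ref{thm:unique} shows that state $n$ exists exactly when $e_n<0$ for some $\rh$. This
condition is open in $b$, and by Lemma~\ref{lem:BI}(a) it persists when $b$ is lowered. It therefore
defines an interval $[0,b_n)$, which is bounded by (ii). The decreasing function $r_n(b)$ tends to $\re$,
because any larger limit would be a threshold at $b=b_n$. Hence $\Tn\to0$. Finally, by
Theorem~\ref{thm:tower}, all states exist for $b<b_*$ and only finitely many exist at $b=b_*$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{The nodal-sensitivity conjecture}

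\paragraph{The hierarchy fails in general.}
Fix $P\le\Pc$ and $n\ge1$, and set $b=0$ and $\rh=r_+$. By \eqref{eq:lower}, $e_n>0$ at $\mu=0$, and $e_n$
decreases strictly to $-\infty$ as $\mu$ grows. So there is exactly one $\mu$ with $r_n=r_+$. All lower
states then have $r_j>r_+$, and Theorem~\ref{thm:law} gives
\begin{equation}
\alpha_n=0<\alpha_j\qquad\text{for all } j<n .
\label{eq:reverse}
\end{equation}
For slightly larger $\mu$, continuity gives $0<\alpha_n<\alpha_j$, with all these thresholds on black holes
of positive heat capacity. The same inequalities persist for $P$ slightly above $\Pc$, where there is only
one branch. For $P<\Pc$ and slightly smaller $\mu$ one has $\alpha_n<0$, with the threshold on the
thermodynamically unstable branch.

\paragraph{What survives.}
A state with more nodes condenses on a smaller black hole. The BI term always shrinks the threshold
radius, and the heat capacity converts this displacement into a change of temperature. The high states
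lie near extremality, where $C_P\to0$. There \eqref{eq:linear} gives $\alpha_{n+1}-\alpha_n\to A>0$, so the
conjectured ordering holds for all sufficiently large $n$ when $\nu^2(0)>0$. The overlap integral
$\mathcal B$ alone contains neither $\mathcal N$ nor $C_P$, and so cannot determine the ordering.

\subsection{Comparison with the reported critical temperatures}

We now set $Q=q=\mu=1$, as in Ref.~\cite{Quyet}. At $b=0$ let $\lambda=q\mu L^2/\rh$ and
$I=\int_0^1dz/\gamma$. Appendix~\ref{app:bounds} proves that
\begin{align}
e_n&<0&&\text{if }\ \lambda I>(n+1)\pi\ \text{ and }\ \kappa\le3,\label{eq:neg}\\
e_n&>0&&\text{if }\ \lambda I<j_{0,n+1},\ \ 3\kappa\le1+k\ \text{ and }\ I\le\tfrac12,\label{eq:pos}
\end{align}
where $j_{0,m}$ is the $m$th zero of the Bessel function $J_0$. For $\kappa\le k$,
\begin{equation}
\mathcal I(k)\le I\le\mathcal I(k-\kappa),\qquad
\mathcal I(k)=\int_0^1\frac{dz}{1+z+(1+k)z^2}=\frac{2}{\sqrt{3+4k}}\arctan\frac{\sqrt{3+4k}}3 .
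\end{equation}

\paragraph{The critical pressure, $L=6$.}
At $\rh=2.1$ we have $\kappa<2$ and $\lambda\mathcal I(k)>6.34>2\pi$. At $\rh=3$ we have $k=4$,
$\kappa=4/9$ and $I\le\mathcal I(32/9)<0.456$, so $\lambda I<5.48<j_{0,2}=5.520\ldots$. Hence $2.1<r_1<3$,
and \eqref{eq:T} gives
\begin{equation}
0.0432<T_{\rm c}^{(1)}(0)<0.0435 .
\end{equation}
With $x=r_1^2$, the bound \eqref{eq:bound} reads $\alpha_1\le\frac3{10}(x-6)^2/[x(x^2+12x-12)]$. On
$[4.41,9]$ this is largest at the left endpoint, so $\alpha_1<3\times10^{-3}$.

At $\rh=\rc$ one has $k=6$, $\kappa=1$ and $0.403<I<0.422$. The same tests then show that the chemical
potential at which $\alpha_1=0$ lies between $0.88$ and $1.07$. The reversal \eqref{eq:reverse} thus occurs
close to the parameters of the original fit.

Returning to $\mu=1$, we have $a=2/\sqrt3$ and $\re^2=4\sqrt3-6$. These give $\nu_0\simeq0.701$,
$A\simeq2.74$ and $b_*<1/E_*<1.78$. All but finitely many states therefore disappear well inside the range
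$0\le b\le5$ of that fit.

\paragraph{High pressure, $L=1$.}
Here $\nu^2(0)\simeq0.024$, so all states exist at $b=0$. Take $\rh=2/3$, for which $k=9/4$, $\tau=3/16$ and
$\phi/y=3/[2(1+s)]$. The square bracket in \eqref{eq:lower} is
\[
H-\tfrac94(1+s)^2\ge\frac3{8s}-1+\frac{159}{32}s>0 .
\]
Thus $r_0<2/3$. By Theorem~\ref{thm:law}, $\Tn(b)<T(2/3)=1/(32\pi)$ for all existing states and all $b$.

\begin{table}[htbp]
\centering
\caption{Values reported in Ref.~\cite{Quyet} for $Q=q=\mu=1$, and the bounds proved here. Temperatures
are at $b=0$. The reported $\alpha_1$ is a fit over $0\le b\le5$.}
\label{tab:compare}
\begin{tabular}{llll}
\toprule
$P/\Pc$ & Quantity & Ref.~\cite{Quyet} & Proved bound\\
\midrule
$36$ & $T_{\rm c}^{(0)},\,T_{\rm c}^{(1)},\,T_{\rm c}^{(2)}$ & $0.1137,\ 0.0768,\ 0.0616$ & all below $0.01$\\
$1$ & $T_{\rm c}^{(1)}$ & $0.0390$ & between $0.0432$ and $0.0435$\\
$1$ & $\alpha_1$ & $4.1\times10^{-3}$ & below $3\times10^{-3}$\\
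\bottomrule
\end{tabular}
\end{table}

The reported temperatures in Table~\ref{tab:compare} cannot be thresholds of the problem as it is posed in
Ref.~\cite{Quyet}. In addition, GS and ES1 condense at lower temperatures at $P=36\Pc$ than at $P=\Pc$, so
$\Tc$ is not an increasing function of pressure. We have not traced the origin of the discrepancy. The
reported $L=1$ values are close to the planar values of $\Tc/\sqrt\rho$ \cite{Qiao}, which may point to a
different normalization.

\subsection{Scope of the results}

All statements concern the classical linear threshold on a fixed background, for $m^2L^2=-2$ in standard
quantization and at fixed $\mu$. We have not
\begin{itemize}
\item treated finite amplitude, back-reaction or conductivity, or compared the free energies of coexisting
black holes;
\item optimized the constants in \eqref{eq:hyp} and \eqref{eq:bound}, or found closed forms for $\mathcal T$
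and $B$;
\item decided the sign of $\alpha_1-\alpha_0$ at exactly $\mu=1$, $L=6$.
\end{itemize}

\section{Conclusion}
\label{sec:conclusion}

We have replaced a three-state fit by an exact law for all excited states of the probe BI superconductor on
spherical RN--AdS. (i) Under \eqref{eq:hyp}, each existing state has a unique threshold radius, which
decreases with $b$. (ii) The change of $\Tc$ is given by \eqref{eq:law} and is governed by the heat capacity,
so the suppression need not grow with the node number and need not be quadratic in $b$. (iii) When the tower
is infinite, $\alpha_n$ grows linearly with the slope \eqref{eq:linear}. (iv) BI nonlinearity can remove all
condensation thresholds exactly when $P<45\Pc$.

\appendix

\section{The near-extremal limit}
\label{app:tower}

We prove Theorem~\ref{thm:tower}. There are no thresholds at large $\rh$, and $e_n\to\infty$ uniformly on
compact subsets of $(\re,\infty)$. Thresholds with large $n$ must therefore lie near $\re$.

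Use units with $\re=1$, and put $\epsilon=4\pi\rh^2T/a$ and $\xi=\epsilon/y$. Since $T'(\re)>0$, the radius
$\rh$ is a smooth function of $\epsilon$ near $0$. Write $\Delta=ay^2/p$, where
\[
\frac1p=\xi+\frac1a\Bigl(1+\frac{6\rh^2+4\rh y+y^2}{L^2}\Bigr)\ge1+\xi .
\]
With $\Pi=\Delta\psi'/(ay)$ and a dot denoting $y\,d/dy$, Eq.~\eqref{eq:psi} becomes
\begin{equation}
\dot\psi=p\,\Pi,\qquad \dot\Pi=-\Pi-(V_1+pV_2)\psi,\qquad
V_1=\frac{2r^2}{aL^2},\quad V_2=\Bigl(\frac{qr^2\phi}{ay}\Bigr)^2 .
\label{eq:system}
\end{equation}
After substituting $\epsilon=\xi y$, the coefficients are smooth in $(\xi,y,b^2)$ for $0\le\xi,y\le1$ and
small $\xi y$. At $\xi=y=0$ we have $p=1$ and $V_1+V_2=\nu^2+\frac14$.

\paragraph{The case $\nu^2\le0$.}
For the solution regular at the horizon, $Z=-\Pi/\psi$ obeys
\[
\dot Z=-Z+V_1+p\,(V_2+Z^2).
\]
At the horizon $Z=V_1=(a-1)/(3a)+O(\epsilon)$, which is below $\frac12$ for small $\epsilon$. Choose $K\ge1$
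with $V_1+V_2\le\frac14+K(y+\epsilon)$ for $y\le1$ and small $\epsilon$. Suppose $Z$ meets the curve
$\frac12+2Ky$ at a point with $y+\epsilon<1/(4K)$. There $V_2+Z^2\ge\frac14$ and
$1-p\ge\epsilon/(y+\epsilon)$, so
\[
\dot Z\le4K^2y^2+K(y+\epsilon)-\frac{\epsilon}{4(y+\epsilon)}<2Ky .
\]
Hence $Z$ cannot reach the curve from below. A zero of $\psi$ requires $Z\to+\infty$, so $\psi$ has no zero
in $y\le1/(8K)$ when $\epsilon$ is small. On $y\ge1/(8K)$ the equation for $\chi(z)$ is regular uniformly in
$\epsilon$, and Sturm comparison bounds its number of zeros. Only finitely many states exist.

\paragraph{The case $\nu^2>0$: the phase.}
Define a Pr\"ufer angle by $\nu\psi=\varrho\cos\vartheta$ and $\Pi+\psi/2=-\varrho\sin\vartheta$. Then
\eqref{eq:system} gives
\[
\dot\vartheta=\nu+F(\vartheta,\xi,y,b^2),
\]
where $F$ is smooth, is $\pi$-periodic in $\vartheta$, and vanishes at $\xi=y=0$. Thus $F$ and its derivatives
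in $\vartheta$ and $b^2$ are $O(\xi+y)$. All estimates below are locally uniform in $b^2$.

Let $\vartheta_{\rm in}$ belong to the regular solution, starting in $(-\frac\pi2,\frac\pi2)$ at the horizon.
Let $\vartheta_{\rm out}$ belong to the source-free solution, tending to $\frac\pi2$ from below at infinity.
At a zero of $\psi$ one has $\dot\vartheta=\nu p>0$. A threshold with $n$ nodes is therefore characterized by
$\vartheta_{\rm in}-\vartheta_{\rm out}=n\pi$. We impose this at $y=\sqrt\epsilon$, and write
$X=\ln(1/\epsilon)$.

In the variable $y/\epsilon\in[0,1]$, Eq.~\eqref{eq:psi} has a single regular singular point, with both
exponents zero, and its coefficients are smooth in $(\epsilon,b^2)$ up to $\epsilon=0$. So
$\vartheta_{\rm in}$ at $y=\epsilon$ is smooth in these parameters. For $t=\ln(y/\epsilon)\in[0,X/2]$, the
function $\theta=\vartheta_{\rm in}-\nu t$ satisfies
\[
\theta_t=F(\theta+\nu t,\,e^{-t},\,\epsilon e^t,\,b^2).
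\]
The Lipschitz constant in $\theta$ is $O(e^{-t}+\epsilon e^t)$, and its integral over $[0,X/2]$ is bounded
independently of $\epsilon$. Let $\theta^0$ be the solution for $\epsilon=0$. Gronwall's inequality, applied
to this equation and to its derivatives in the parameters, gives
\[
|\theta-\theta^0|+|\epsilon\,\partial_\epsilon\theta|+|\partial_{b^2}(\theta-\theta^0)|
=O\bigl((1+t)\,\epsilon e^t\bigr).
\]
The factor $1+t$ comes from differentiating $\nu t$. Moreover $\theta^0_t$ and $\partial_{b^2}\theta^0_t$ are
$O((1+t)e^{-t})$. Hence $\theta^0$ converges at that rate as $t\to\infty$, together with its
$b^2$-derivative.

The same argument applies to $\vartheta_{\rm out}+\nu t$, with $t=-\ln y$ and $(\xi,y)=(\epsilon e^t,e^{-t})$.
Its initial value at $y=1$ is smooth in $(\epsilon,b^2)$, because $z=0$ is an ordinary point of the equation
for $\chi$. Evaluating both angles at $t=X/2$, we obtain the threshold condition
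\begin{equation}
\nu X+\Theta(b^2)+R(X,b^2)=n\pi,\qquad R,\ \partial_XR,\ \partial_{b^2}R=O(Xe^{-X/2}),
\label{eq:quant}
\end{equation}
with $\Theta$ continuously differentiable.

\paragraph{The case $\nu^2>0$: the temperatures.}
For large $X$ the left side of \eqref{eq:quant} increases strictly to infinity. Every large $n$ therefore has
exactly one threshold,
\[
X_n=\frac{n\pi-\Theta}{\nu}+O\bigl(ne^{-\pi n/(2\nu)}\bigr).
\]
All lower states exist because $e_j<e_n$ for $j<n$. Since $\ln T=-X+\ln(a/4\pi)+O(e^{-X})$, this proves
\eqref{eq:tower}. Implicit differentiation of \eqref{eq:quant} gives
\[
-\frac{d\ln\Tn}{db^2}=\pi n\,\frac{d}{db^2}\Bigl(\frac1\nu\Bigr)-\frac{d}{db^2}\Bigl(\frac\Theta\nu\Bigr)
+O\bigl(n^2e^{-\pi n/(2\nu)}\bigr).
\]
By \eqref{eq:Ee}, $\Ee=(\mu/\re)[1-2b^2\mu^2/(5\re^2)+O(b^4)]$. Hence $d\nu^2/db^2=-4q^2\mu^4/(5a^2)$ at $b=0$,
and \eqref{eq:linear} follows. \qed

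\section{Comparison bounds in the Maxwell limit}
\label{app:bounds}

We prove \eqref{eq:neg} and \eqref{eq:pos}. Put $\bar z=1-z$, $\zeta=\int_z^1dz/\gamma\in(0,I)$ and
$\Psi=\sqrt{\bar z}\,\chi$. Functions of compact support in $(0,1)$ are dense in the form domain, since $g$
vanishes linearly at the horizon. For such functions and $b=0$, the integral in \eqref{eq:formz} equals
$\int_0^I[\Psi_\zeta^2+(V-\lambda^2)\Psi^2]d\zeta$, where
\[
V=\frac{\gamma\,(U-\gamma_z/2)}{\bar z}-\frac{\gamma^2}{4\bar z^2}
=-\frac{\gamma}{4\bar z^2}\Bigl\{\gamma+2\bar z\,[1-\kappa z(2-z)]\Bigr\}.
\]

Suppose $\kappa\le3$. By \eqref{eq:gammapos}, the expression in braces is at least
\[
\bar z\,[3+2z-\kappa z(4-3z)]\ge\bar z\,(3-10z+9z^2)\ge0 .
\]
Thus $V\le0$. The Dirichlet eigenvalues of $-\partial_\zeta^2$ are $(n+1)^2\pi^2/I^2$, and the min--max
principle gives \eqref{eq:neg}.

Suppose instead that $3\kappa\le1+k$ and $I\le\frac12$. Then $\gamma$ is convex and increasing on $[0,1]$. The
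function $J=\bar z/(\gamma+\bar z)-\zeta$ has derivative
\[
J_z=\frac{\bar z\,(2+\bar z/\gamma-\gamma_z)}{(\gamma+\bar z)^2},
\]
which can change sign only from positive to negative. Since $J(0)=\frac12-I\ge0$ and $J(1)=0$, we have
$J\ge0$ throughout. Therefore
\[
-V\le\frac{(\gamma+\bar z)^2}{4\bar z^2}\le\frac1{4\zeta^2}.
\]
The Friedrichs extension of $-\partial_\zeta^2-1/(4\zeta^2)$ on $(0,I)$ has eigenfunctions
$\sqrt\zeta\,J_0(j_{0,n+1}\zeta/I)$ and eigenvalues $j_{0,n+1}^2/I^2$. The min--max principle now gives
\eqref{eq:pos}. \qed

\end{document}
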